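\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\sqrt{-1}}

\begin{document}

\title{Dolbeault spectra of blow-ups of complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The blow-up formula of Rao--Yang--Yang computes the kernel of the Dolbeault Laplacian on a blow-up. We show that the same formula governs the whole spectrum. As the exceptional fibers shrink, the spectrum converges to the union of the spectrum of the ambient Hermitian manifold and shifted copies of the spectrum of the center, with one error bound for all eigenvalues. For K\"ahler metrics, the reciprocal eigenvalues are shown to be Lipschitz in the sup norm of the potential. We use this to treat singular centers: for every modification of projective manifolds, and indeed every morphism between them, no positive eigenvalue tends to zero as the fibers shrink.
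\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a compact Hermitian manifold, the Dolbeault group $H^{p,q}_{\db}$ is the kernel of the Laplacian $\Delta^{p,q}=\db\db^*+\db^*\db$ on $(p,q)$-forms. The rest of the spectrum holds the quantitative information. Cohomology decides whether the equation $\db u=v$ can be solved, and the positive eigenvalues decide how large the solution has to be. A blow-up carries a natural family of metrics, in which the exceptional fibers are small. These metrics degenerate with unbounded curvature, so their spectra are not controlled by the usual elliptic estimates.

Let $X$ be a compact complex manifold of dimension $n$, let $Z\subseteq X$ be a closed complex submanifold of codimension $r\geq2$, and let $\pi:\tilde X\to X$ be the blow-up along $Z$. Rao, Yang and Yang \cite[Main Theorem 1.1]{RYY} proved that
\begin{equation}\label{buf}
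H^{p,q}_{\db}(\tilde X)\cong H^{p,q}_{\db}(X)\oplus\bigoplus_{i=1}^{r-1}H^{p-i,q-i}_{\db}(Z).
\end{equation}
The formula has since been extended to vector bundles \cite{RYY2}, to double complexes \cite{St}, to noncompact manifolds and supports \cite{Me}, and to derived coefficients \cite{LR}. All these results are about cohomology. The aim of this paper is to extend \eqref{buf} from the eigenvalue zero to every eigenvalue.

Fix a Hermitian metric $\omega$ on $X$. It induces a metric on $Z$ and a norm $|\cdot|$ on the normal bundle $N\cong TZ^\perp$. We call a smooth real $(1,1)$-form $\eta$ on $\tilde X$ \emph{standard} if it restricts to the Fubini--Study form $\I\partial\db\log|z|^2$ on each fiber of the exceptional divisor $E=\PP(N)\to Z$. The usual example is $\I$ times the curvature of $\mathcal O(-E)$, for a metric extending the one that $N$ induces along $E$. For small $\e>0$ the form
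\[
\omega_\e=\pi^*\omega+\e^2\eta
\]
is a Hermitian metric on $\tilde X$. We write $D=\db+\db^*$, and we list eigenvalues in increasing order with multiplicities, zeros included.

\begin{mthm}\label{main}
Let $(X,\omega)$ be a compact Hermitian manifold, $Z\subseteq X$ a closed complex submanifold of codimension $r\geq2$, and $\eta$ a standard form on the blow-up $\tilde X$. Let $\lambda^{p,q}_k(\e)$ be the eigenvalues of $\Delta^{p,q}$ on $(\tilde X,\omega_\e)$, and let $\mu^{p,q}_k$ be those of
\[
\Delta_X^{p,q}\oplus\bigoplus_{i=1}^{r-1}\Delta_Z^{p-i,q-i}.
\]
There is a constant $C$ such that, for all small $\e$, all $0\leq p,q\leq n$ and all $k\geq1$,
\begin{equation}\label{spec}
\Big|\big(1+\lambda_k^{p,q}(\e)\big)^{-1/2}-\big(1+\mu_k^{p,q}\big)^{-1/2}\Big|\leq C\e.
\end{equation}
Moreover, let $D_\e$ be the operator $D$ of $\omega_\e$, and put $D_0=D_X\oplus D_Z^{\oplus(r-1)}$. The explicit map $J=J_\e$ defined in \eqref{J} satisfies, in $L^2$ operator norm,
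\begin{equation}\label{res}
\big\|(D_\e+\I)^{-1}-J(D_0+\I)^{-1}J^*\big\|\leq C\e.
\end{equation}
\end{mthm}

The manifolds $(\tilde X,\omega_\e)$ converge to $X$ as metric spaces, yet the full spectrum of $Z$ survives in the limit. No K\"ahler hypothesis is made, and the proof does not use \eqref{buf}. Combining the two results gives the next statement. Here $\gamma(\omega)$ denotes the \emph{spectral gap} of a metric, that is, the least positive eigenvalue of $\Delta$ on forms of all bidegrees.

\begin{cor}\label{cor1}
In the setting of Main Theorem \ref{main}, the following hold for small $\e$.
\begin{enumerate}[$(i)$]
\item One has $\lambda_k^{p,q}(\e)=0$ exactly when $\mu_k^{p,q}=0$. For all other $k$,
$|\lambda_k^{p,q}(\e)^{-1/2}-(\mu_k^{p,q})^{-1/2}|\leq C\e$.
\item On harmonic forms, $J$ followed by the orthogonal projection onto $\ker\Delta^{p,q}$ is an isomorphism between the two sides of \eqref{buf}. It changes norms by a factor $1+O(\e)$.
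\item For every Hermitian metric $\eta'$ on $\tilde X$, the gap $\gamma(\pi^*\omega+\e^2\eta')$ has a positive lower bound independent of $\e$.
\end{enumerate}
\end{cor}

In the K\"ahler case the shape of the metric near $E$ turns out to be irrelevant. The reason is the following estimate, whose constant depends neither on the manifold nor on the metrics.

\begin{thm}\label{lip}
Let $\omega$ and $\omega'=\omega+\I\partial\db\varphi$ be K\"ahler metrics on a compact complex manifold. Their positive eigenvalues satisfy, for all $p,q,k$,
\[
\big|\lambda_k^{p,q}(\omega')^{-1}-\lambda_k^{p,q}(\omega)^{-1}\big|\leq16\sup|\varphi|.
\]
\end{thm}

\begin{cor}\label{cor2}
In Main Theorem \ref{main}, suppose that $\omega$ and $\eta$ are closed. Let $\omega_\e'=\omega_\e+\I\partial\db\varphi_\e$ be any K\"ahler metrics. Then their positive eigenvalues satisfy
\[
\big|\lambda_k^{p,q}(\omega'_\e)^{-1}-(\mu_k^{p,q})^{-1}\big|\leq C\e+16\sup|\varphi_\e|.
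\]
So the spectral blow-up formula holds whenever $\varphi_\e\to0$ uniformly.
\end{cor}

The remaining hypothesis is the smoothness of the center. For a singular center there is no product model near the exceptional set, and the first problem is whether Corollary \ref{cor1}$(iii)$ survives.

\begin{quest}\label{quest}
Let $\pi:Y\to X$ be a modification of compact complex manifolds, with Hermitian metrics $\eta$ and $\omega$. Does $\gamma(\pi^*\omega+\e^2\eta)$ stay away from zero as $\e\to0$?
\end{quest}

For projective manifolds the answer is yes, for every center. The map need not even be birational.

\begin{thm}\label{gap}
Let $f:Y\to X$ be any holomorphic map of projective manifolds, and let $\eta,\omega$ be any Hermitian metrics on $Y,X$. Then
\[
\inf_{0<\e\leq1}\gamma(f^*\omega+\e^2\eta)>0.
\]
Equivalently, every $\db$-exact form $v$, of any bidegree, equals $\db u$ with $\|u\|\leq C\|v\|$ in the $L^2$ norm of $f^*\omega+\e^2\eta$, where $C$ does not depend on $\e$.
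\end{thm}

\begin{cor}\label{cy}
In Theorem \ref{gap}, suppose that $\omega,\eta$ are K\"ahler and that $c_1(Y)=0$. Then the Ricci-flat K\"ahler metrics in the classes $[f^*\omega+\e^2\eta]$, $0<\e\leq1$, have a uniform spectral gap on forms of all degrees.
\end{cor}

For singular centers our results stop short of Main Theorem \ref{main} in two respects. We assume projectivity, and we do not prove that the spectrum converges. We leave the full statement as a conjecture.

\begin{conjecture}
In the setting of Question \ref{quest}, each eigenvalue $\lambda_k^{p,q}(\pi^*\omega+\e^2\eta)$ has a limit as $\e\to0$. These limits tend to infinity with $k$, and exactly $h^{p,q}(Y)$ of them vanish.
\end{conjecture}

Section \ref{pre} collects facts on eigenvalues and on the blow-up of $\C^r$. Main Theorem \ref{main} is proved in Section \ref{pmt}. Section \ref{app} contains the proofs of Corollary \ref{cor1}, Theorem \ref{lip} and Corollary \ref{cor2}. Singular centers are treated in Section \ref{sing}, and two examples are given in Section \ref{exs}. Appendix \ref{appx} proves a topological lemma needed for Theorem \ref{gap}.

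We end with the closest analytic work. The blow-up of a point is a connected sum, and Ann\'e--Takahashi \cite{AT} found the limit of the Hodge--de Rham spectrum when one summand shrinks. Bei \cite{Be} proved spectral convergence for degenerating Hermitian metrics on sections of the canonical bundle, where the center contributes nothing. For smooth fibrations, the relation between small eigenvalues and the Leray spectral sequence is due to Mazzeo--Melrose \cite{MM}; see also Lott \cite{Lo}. Together with Deligne's degeneration theorem, it covers Theorem \ref{gap} when $f$ is a submersion. Our use of fiberwise harmonic forms comes from this theory of adiabatic limits, and the comparison of operators on different Hilbert spaces follows the pattern of \cite{Po}. For functions, the first variation behind Theorem \ref{lip} was computed by Apostolov--Jakobson--Kokarev \cite{AJK}, and uniform eigenvalue bounds in degenerating K\"ahler classes are due to Guo--Phong--Song--Sturm \cite{GPSS}. The appendix adapts arguments of Beilinson \cite{Bl} and de Cataldo--Migliorini \cite{dCM}.

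\section{Preliminaries}\label{pre}

Forms are complex valued, and $\Pi^{p,q}$ is the projection onto bidegree $(p,q)$. Constants $C,c>0$ do not depend on $\e$.

\subsection{Eigenvalues and $L^2$ estimates}\label{ev}

By the Hodge decomposition, $\gamma(\omega)^{-1/2}$ is the least constant $K$ such that every $\db$-exact form $v$ has a $\db$-primitive of norm at most $K\|v\|$. This involves only $L^2$ norms. Hence uniformly equivalent metrics have uniformly comparable gaps.

For a K\"ahler metric the de Rham Laplacian is $2\Delta$, so the corresponding constant for $d$ is $K=(2\gamma)^{-1/2}$. This is also the least constant in
\begin{equation}\label{bil}
\Big|\int da\wedge b\Big|\leq K\|da\|\,\|db\|\qquad\text{for all smooth forms $a,b$.}
\end{equation}
Indeed, by Stokes' theorem the left side is $|\int u\wedge db|$ for any $L^2$ primitive $u$ of $da$. For the converse, take for $da$ an exact eigenform, and for $b$ its conjugate Hodge star.

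The singular values of a compact operator $A$ are
\[
s_k(A)=\max_{\dim V=k}\ \min_{x\in V,\ \|x\|=1}\|Ax\|=s_k(A^*).
\]
So for compact operators $A,B$ with the same domain,
\begin{equation}\label{sv}
\big|\,\|Ax\|-\|Bx\|\,\big|\leq\delta\|x\|\ \text{ for all $x$}\quad\Longrightarrow\quad|s_k(A)-s_k(B)|\leq\delta\ \text{ for all $k$}.
\end{equation}

\subsection{The blow-up of $\C^r$ at the origin}

Let $F$ be this blow-up, with $r\geq2$. Put
\[
\rho=(|z|^2+\e^2)^{1/2},\qquad\alpha_0=|z|^{-2}\,\mathrm{Im}\sum_j\bar z_j\,dz_j,\qquad\theta=d\alpha_0,\qquad\sigma=d|z|^2\wedge\alpha_0.
\]
The forms $\theta=\I\partial\db\log|z|^2$ and $\sigma$ extend smoothly to $F$, where they are semipositive of ranks $r-1$ and $1$. We give $F$ the complete K\"ahler metric
\[
\omega_F=\I\sum_jdz_j\wedge d\bar z_j+\e^2\theta=\sigma+\rho^2\theta.
\]
The map $z\mapsto z/\e$ is a homothety onto the case $\e=1$. For $1\leq i\leq r-1$ define
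\begin{equation}\label{h0}
h_i^0=c_i\e^r\,d\big(\rho^{2i-2r}\alpha_0\big)\wedge\theta^{i-1}
=c_i\phi\,\big((i-r)\sigma+\rho^2\theta\big)\wedge(\rho^2\theta)^{i-1},\qquad\phi=\e^r\rho^{-2r}.
\end{equation}
The form $h_1^0$ is closed and primitive, hence coclosed. Each $h_i^0$ is a constant multiple of $\omega_F^{i-1}\wedge h_1^0$, so it is a closed and coclosed $(i,i)$-form. The function $x=\rho^2$ pushes the volume of $F$ to a multiple of $x^{r-1}dx$ on $[\e^2,\infty)$. Since $r\geq2$, this gives
\begin{equation}\label{phi}
\|\phi\|_{L^2(F)}=C,\qquad\|\rho\phi\|_{L^2(F)}=C'\e.
\end{equation}
We fix $c_i>0$, independent of $\e$, by $\|h_i^0\|=1$.

These forms span the space of $L^2$ harmonic forms on $F$. To see this, recall that the dimension of that space is a quasi-isometry invariant of complete manifolds. On a $2r$-manifold with a conical end, the space in degree $k$ is $H^k_c$ for $k<r$, the image of $H^r_c\to H^r$ for $k=r$, and $H^k$ for $k>r$ \cite[Theorem 1A]{HHM}. For $F$ the total dimension is $r-1$.

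\begin{lem}\label{hardy}
Let $u$ be a form on $F$ with $u/\rho,\nabla u\in L^2$, and suppose that $\langle u,h_i^0\rangle=0$ for all $i$. Then
\[
\|u/\rho\|+\|\nabla u\|\leq C\|D_Fu\|.
\]
\end{lem}

\begin{proof}
By scaling we may take $\e=1$. Let $\mathcal W$ be the space of all forms for which the left side is finite. Compactly supported forms are dense in it, and the functionals $\langle\cdot,h_i^0\rangle$ are continuous on it by \eqref{phi}.

The square of the Euclidean operator $D_{\C^r}$ is a multiple of the scalar Laplacian. So Hardy's inequality gives
\[
\|u/|z|\|+\|\nabla u\|\leq C\|D_{\C^r}u\|
\]
on $\C^r$. For $|z|\geq1$ we have $|(D_F-D_{\C^r})u|\leq C\rho^{-2}(|\nabla u|+|u|/\rho)$. Cutting off at a large radius and using interior ellipticity, we find a compact set $K$ with
\begin{equation}\label{semi}
\|u\|_{\mathcal W}\leq C\big(\|D_Fu\|+\|u\|_{L^2(K)}\big)\qquad(u\in\mathcal W).
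\end{equation}

Suppose that $u\in\mathcal W$ and $D_Fu=0$. Let $u'$ be $u$ times a cutoff that vanishes for $|z|\leq1$ and equals $1$ for $|z|\geq2$. Then $\rho D_{\C^r}u'\in L^2$. By Hardy's inequality, $|\langle u',D_{\C^r}\xi\rangle|\leq C\|D_{\C^r}\xi\|$ for all test forms $\xi$. Hence there is $g\in L^2$ with $D_{\C^r}(u'-g)=0$. The coefficients of $u'-g$ are harmonic functions in $\rho L^2$, so they vanish by the mean value property. Thus $u$ is an $L^2$ harmonic form, and so a combination of the $h_i^0$.

It follows that $D_F$ is injective on the common kernel of the functionals. By Rellich's lemma, the last term of \eqref{semi} can be dropped there.
\end{proof}

\section{Proof of Main Theorem \ref{main}}\label{pmt}

\subsection{The metric near the exceptional divisor}

In general $Z$ has no holomorphic tubular neighborhood, so we use a smooth one that is compatible with the blow-up. Choose a smooth retraction $\nu$ of a neighborhood of $Z$ onto $Z$, whose differential along $Z$ is the orthogonal projection. In a holomorphic chart where $Z=\{\xi_1=\dots=\xi_r=0\}$, the bundle $\nu^*N$ has the section $\sum_j\xi_j\,\nu^*[\partial/\partial\xi_j]$. Patch these sections by a partition of unity, and call the result $z$.

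In a unitary frame of $N$ over a small open set $W\subseteq Z$, and in any such chart, we have $z=M\xi$ with $M$ a smooth invertible matrix.  The map $(z,\nu)$ identifies a neighborhood of $Z$ with a tube $\{|z|<\rho_1\}$ in $N$. Its differential along $Z$ is complex linear and unitary. By the rule $[\xi]\mapsto[M\xi]$, it lifts to a diffeomorphism of blow-ups.

Over $W$, a neighborhood of $E$ thus becomes an open subset of $F\times W$. We call this a \emph{product chart}. A superscript $0$ refers to the product complex structure and the product metric $\omega_F+\omega|_Z$, and $\nabla$ is the Levi-Civita connection of this metric. For a tensor $T$ we write $T=O(\rho^a)$ if $|T|\leq C\rho^a$ and $|\nabla T|\leq C\rho^{a-1}$.

\begin{lem}\label{close}
In a product chart, the complex structure $I$ of $\tilde X$ and the Riemannian metric $g_\e$ of $\omega_\e$ satisfy $I-I^0=O(\rho)$ and $g_\e-g^0=O(\rho)$.
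\end{lem}

\begin{proof}
After permuting coordinates, write $z=(\zeta,\zeta u_2,\dots,\zeta u_r)$ with $|u_j|\leq2$. Let $w$ be holomorphic coordinates on $W$. By scaling, the forms $d\zeta,\rho\,du_j,dw_l$ and their conjugates are $O(1)$, and they form a coframe uniformly equivalent to an orthonormal one. Consequently, smooth functions on $\tilde X$ and smooth covariant tensors on $X$ are $O(1)$. Such a tensor is $O(\rho)$ if it vanishes at all points of $Z$.

Let $\db$ refer to $I$. Then $\db z=(\db M)M^{-1}z$, which gives $\db\zeta=O(\rho)$ and $\db u_j=O(1)$. The form $\db w_l$ is smooth on $X$ and vanishes at the points of $Z$. So $d\zeta,\rho\,du_j,dw_l$ all have $(0,1)$-part $O(\rho)$. This proves the first claim.

The tensor $g_X-g_{\C^r}-g_Z$ is smooth on $X$ and vanishes at the points of $Z$, so it is $O(\rho)$. Let $g_\eta$ and $g_\theta$ be the symmetric tensors of $\eta$ and $\theta$. Their difference is smooth in $(\zeta,u,w)$. Since $\eta$ is standard, its coefficients with both indices in the $u$ directions vanish on $\zeta=0$. Hence $g_\eta-g_\theta=O(\rho^{-1})$, and $\e^2(g_\eta-g_\theta)=O(\rho)$ because $\e\leq\rho$.
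\end{proof}

Therefore the Hodge stars, the volume forms and the projections $\Pi^{p,q}$ of the two structures differ by $O(\rho)$. The operators $D$ and $d^*$ are obtained by composing $d$ with these tensors. So
\begin{equation}\label{pert}
|(D_\e-D^0)v|+|(d^*-d^{*0})v|\leq C\big(\rho|\nabla v|+|v|\big).
\end{equation}

Extend $|z|$ to a smooth positive function outside the tube, so that $\rho$ is defined everywhere. On $\{|z|\geq\e\}$ we have $g_\e-g_X=\e^2O(\rho^{-2})$. On this set the metrics $g_\e$, $g_X$ and, where defined, $g^0$ are uniformly equivalent, and their connections differ by at most $C/\rho$. Finally, as $Z$ has real codimension at least four, Hardy's inequality on $X$ gives
\begin{equation}\label{hX}
\|a/\rho\|\leq C\|a\|_{H^1(X)}.
\end{equation}

\subsection{The spectral blow-up formula}

A unitary connection on $N$, with local matrix $\Gamma$, defines the global angular form
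\[
\alpha=\alpha_0+|z|^{-2}\,\mathrm{Im}\langle\Gamma z,z\rangle.
\]
Let $\psi=\psi(|z|)$ be a fixed cutoff, supported in the tube and equal to $1$ near $E$. Set
\[
h_i=c_i\e^r\,d\big(\psi\rho^{2i-2r}\alpha\big)\wedge(d\alpha)^{i-1}.
\]
These are smooth closed forms on $\tilde X$. The difference $\alpha-\alpha_0$ is a combination of $dw_l,d\bar w_l$ with coefficients smooth in $(u,w)$. So $\alpha-\alpha_0=O(1)$ and $d\alpha-\theta=O(\rho^{-1})$, whereas $\theta=O(\rho^{-2})$. Comparing with \eqref{h0}, and extending $h_i$ by zero, we get on all of $F\times W$
\begin{equation}\label{hh}
|h_i-h_i^0|\leq C\rho\phi,\qquad|\nabla(h_i-h_i^0)|\leq C\phi.
\end{equation}

Let $\mathcal H=L^2(X)\oplus L^2(Z)^{\oplus(r-1)}$, with forms of all degrees. Its elements are written $y=(a,b)$ with $b=(b_1,\dots,b_{r-1})$. A form $b_i$ of type $(s,t)$ is assigned the bidegree $(s+i,t+i)$. Put $\|y\|_1=\|y\|+\|D_0y\|$, which is equivalent to the $H^1$ norm. Let $\chi_\e=\chi(|z|/\e)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Define $J:\mathcal H\to L^2(\tilde X,\omega_\e)$ by
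\begin{equation}\label{J}
Jy=\chi_\e\,\pi^*a+J_Zb,\qquad J_Zb=\sum_{i=1}^{r-1}\nu^*b_i\wedge h_i.
\end{equation}

\begin{prop}\label{tech}
For small $\e$, and for $y,y'\in\mathcal H$ of class $H^1$, the following hold.
\begin{enumerate}[$(i)$]
\item $\|J\|\leq C$ and $\|\Pi^{p,q}J-J\Pi^{p,q}\|\leq C\e$, and
\[
|\langle Jy,Jy'\rangle-\langle y,y'\rangle|\leq C\e\big(\|y\|_1\|y'\|+\|y\|\,\|y'\|_1\big).
\]
\item $\|D_\e Jy\|\leq C\|y\|_1$, and
$|\langle D_\e Jy,Jy'\rangle-\langle D_0y,y'\rangle|\leq C\e\|y\|_1\|y'\|_1$.
\item For every $H^1$ form $v$ on $\tilde X$ there is $y$ such that
\[
\|y\|_1+\e^{-1}\|v-Jy\|\leq C\big(\|v\|+\|D_\e v\|\big).
\]
\end{enumerate}
\end{prop}

The proof is given in Subsection \ref{ptech}. We first deduce the main theorem. From here to the end of this subsection, $O(\e)$ means a quantity of norm at most $C\e$.

Put $R_\e=(D_\e+\I)^{-1}$ and $R_0=(D_0+\I)^{-1}$. Take unit vectors $x\in L^2(\tilde X)$ and $x'\in\mathcal H$. Let $v=R_\e x$, choose $y$ by $(iii)$, and let $y'=R_0^*x'$. Then $\|y\|_1,\|y'\|_1\leq C$, and the proposition gives
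\begin{align*}
\langle R_0J^*x,x'\rangle=\langle v,(D_\e-\I)Jy'\rangle
&=\langle Jy,(D_\e-\I)Jy'\rangle+O(\e)\\
&=\langle y,(D_0-\I)y'\rangle+O(\e)=\langle y,x'\rangle+O(\e).
\end{align*}
Thus $y=R_0J^*x+O(\e)$. Since $R_\e x=Jy+O(\e)$, this proves \eqref{res}.

Write $\Pi=\Pi^{p,q}$. By $(i)$ and \eqref{res}, $\Pi R_\e=J\Pi R_0J^*+O(\e)$. Part $(i)$ with $y'=y$ also shows that $|\,\|Jy\|-\|y\|\,|\leq C\e\|y\|_1$. The operators $\Pi R_0J^*$ and $R_0^*\Pi$ are uniformly bounded with values in $H^1$. Three applications of \eqref{sv} now give, uniformly in $k$,
\[
s_k(\Pi R_\e)=s_k(\Pi R_0J^*)+O(\e)=s_k(JR_0^*\Pi)+O(\e)=s_k(\Pi R_0)+O(\e).
\]
The first and last singular values are the two terms in \eqref{spec}. Main Theorem \ref{main} follows.

\subsection{Proof of Proposition \ref{tech}}\label{ptech}

$(i)$ We have $|J_Zb|\leq C\phi|b|$. By \eqref{phi}, $J$ is uniformly bounded and $\|\rho J_Zb\|\leq C\e\|b\|$. On the product $F\times W$, the map $b\mapsto\sum b_i\wedge h_i^0$ is an isometry that preserves bidegrees. Hence Lemma \ref{close}, \eqref{hh} and \eqref{phi} give
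\begin{equation}\label{ZZ}
|\langle J_Zb,J_Zb'\rangle-\langle b,b'\rangle|\leq C\e\|b\|\,\|b'\|.
\end{equation}
They also show that $e^{p,q}(b)=\Pi^{p,q}J_Zb-J_Z\Pi^{p,q}b$ is pointwise at most $C\rho\phi|b|$, with derivative at most $C\phi(|b|+|\nabla b|)$. So
\begin{equation}\label{type}
\|e^{p,q}(b)\|\leq C\e\|b\|,\qquad\|d\,e^{p,q}(b)\|\leq C\|b\|_1.
\end{equation}
The map $a\mapsto\chi_\e a$ preserves bidegrees. Finally,
\[
|\langle\chi_\e a,J_Zb'\rangle|\leq C\|a/\rho\|\,\|\rho J_Zb'\|,\qquad
|\langle\chi_\e a,\chi_\e a'\rangle-\langle a,a'\rangle|\leq C\int_X\frac{\e^2}{\rho^2}|a||a'|.
\]
By \eqref{hX}, both are at most $C\e\|y\|_1\|y'\|$. The other mixed term is symmetric.

\smallskip
$(ii)$ The bound $\|D_\e(\chi_\e a)\|\leq C\|a\|_1$ follows from \eqref{hX}. Since $h_i^0$ is closed and coclosed on $F$, \eqref{pert} and \eqref{hh} give
\[
|D_\e J_Zb|+|d^*J_Zb|\leq C\phi\,(|b|+|\nabla b|).
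\]
Thus $\|D_\e J_Zb\|+\|d^*J_Zb\|\leq C\|b\|_1$ and $\|\rho D_\e J_Zb\|\leq C\e\|b\|_1$. The last bound and \eqref{hX} control the mixed term $\langle D_\e J_Zb,\chi_\e a'\rangle$. The other mixed term follows by self-adjointness.

For the two remaining terms we may replace $D$ by $\db$, because $\langle Du,u'\rangle=\langle\db u,u'\rangle+\langle u,\db u'\rangle$. On $X$,
\[
|\langle\db(\chi_\e a),\chi_\e a'\rangle-\langle\db a,a'\rangle|
\leq C\int_X\frac{\e^2}{\rho^2}\Big(|\nabla a|+\frac{|a|}{\rho}\Big)|a'|\leq C\e\|a\|_1\|a'\|_1.
\]
On $Z$ we use $dJ_Z=J_Zd$, which holds since the $h_i$ are closed. With $e=e^{p,q}(b)$ and $e'=e^{p,q+1}(b')$,
\begin{align*}
\langle d\,\Pi^{p,q}J_Zb,\Pi^{p,q+1}J_Zb'\rangle
={}&\langle J_Zd\,\Pi^{p,q}b,J_Z\Pi^{p,q+1}b'\rangle\\
&+\langle e,d^*J_Z\Pi^{p,q+1}b'\rangle+\langle J_Zd\,\Pi^{p,q}b+de,e'\rangle.
\end{align*}
By \eqref{type}, the second line is at most $C\e\|b\|_1\|b'\|_1$ in absolute value. Apply \eqref{ZZ} to the first line and sum over $p,q$. This gives $|\langle\db J_Zb,J_Zb'\rangle-\langle\db b,b'\rangle|\leq C\e\|b\|_1\|b'\|_1$.

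\smallskip
$(iii)$ A smooth function pulled back from $X$ has uniformly bounded commutator with $D_\e$. So we may localize $v$ by a fixed partition of unity on $X$. If $v$ is supported at a fixed distance from $E$, take $y=(v,0)$ and use the ordinary elliptic estimate. Otherwise, let $v$ have compact support in a product chart, inside $\{\rho\leq\rho_0\}$, where $\rho_0$ will be chosen below.

Project along the fibers of $F\times W$ to write
\[
v=\sum_ib_i\wedge h_i^0+v^\perp,
\]
with $v^\perp$ fiberwise orthogonal to the $h_i^0$. On the product, $D^0=D_F+D_Z$, and the two summands anticommute. The projection commutes with $D_Z$. Hence
\[
\|D^0v\|^2=\|D_Zb\|^2+\|D_Zv^\perp\|^2+\|D_Fv^\perp\|^2.
\]
Lemma \ref{hardy} and the elliptic estimate on $Z$ give
\[
Q:=\|b\|_1+\|v^\perp/\rho\|+\|\nabla v^\perp\|\leq C\big(\|v\|+\|D^0v\|\big).
\]
Since $|\nabla h_i^0|\leq C\phi/\rho$, we have $\|\rho\nabla v\|\leq C\rho_0Q+C\|v\|$. By \eqref{pert},
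\[
Q\leq C\big(\|v\|+\|D_\e v\|\big)+C\rho_0Q.
\]
Here $C$ is independent of $\rho_0$. Fix $\rho_0$ so small that the last term can be absorbed.

Now let $v'=v-J_Zb=v^\perp+\sum b_i\wedge(h_i^0-h_i)$. By \eqref{hh} and \eqref{phi}, $\|v'/\rho\|+\|\nabla v'\|\leq CQ$. View $a=\chi_\e v'$ as a form on $X$; then $\|a\|_1\leq CQ$. For $y=(a,b)$, the remainder $v-Jy=(1-\chi_\e^2)v'$ is supported where $\rho\leq3\e$. So its norm is at most $C\e Q$. \qed

\section{Applications of Main Theorem \ref{main}}\label{app}

\begin{proof}[Proof of Corollary \ref{cor1}]
$(i)$ By \eqref{buf}, the two sequences of eigenvalues begin with the same number of zeros. For the remaining $k$ and small $\e$, both terms in \eqref{spec} lie in a fixed interval $[0,1-c]$. The function $x/\sqrt{1-x^2}$ is Lipschitz there, and it sends $(1+\lambda)^{-1/2}$ to $\lambda^{-1/2}$. In particular $\gamma(\omega_\e)\geq c$.

$(ii)$ Let $y'\in\ker D_0$ be a unit vector of bidegree $(p,q)$, and let $x$ be the component of $Jy'$ orthogonal to $\ker D_\e$. By the uniform gap, $x=D_\e v$ with $\|v\|\leq C\|x\|$. Choose $y$ for $v$ as in Proposition \ref{tech}$(iii)$. Then Proposition \ref{tech}$(ii)$ gives
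\[
\|x\|^2=\langle D_\e Jy',Jy\rangle+\langle D_\e Jy',v-Jy\rangle\leq C\e\|x\|.
\]
Together with Proposition \ref{tech}$(i)$, this shows that the projection of $Jy'$ onto $\ker\Delta^{p,q}$ has norm $1+O(\e)$. The map is therefore injective, and it is onto by \eqref{buf}.

$(iii)$ The metrics $\pi^*\omega+\e^2\eta'$ and $\omega_\e$ are uniformly equivalent, since $\eta+A\pi^*\omega$ is positive for large $A$. Apply Subsection \ref{ev}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
Consider the K\"ahler metrics $\omega+\tau\I\partial\db\varphi$ for $0\leq\tau\leq1$. A dot denotes $d/d\tau$, and brackets are graded commutators. The K\"ahler identities give
\[
\Delta=\I\,[\db,[\partial,\Lambda]].
\]
Since $\Lambda$ is contraction with the inverse metric, $-\dot\Lambda$ is the adjoint of multiplication by $\dot\omega$. That multiplication operator is $\I\,[\partial,[\db,\varphi]]$. Hence, up to sign,
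\begin{equation}\label{var}
\dot\Delta=[\db,[\partial,[\partial^*,[\db^*,\varphi]]]].
\end{equation}
Each of $\partial,\db,\partial^*,\db^*$ commutes with $\Delta$. Each has norm at most $\sqrt\lambda$ on the $\lambda$-eigenspace, taken over all bidegrees. The right side of \eqref{var} expands into $16$ terms, each containing $\varphi$ once and these four operators once. So every eigenform $u$ with eigenvalue $\lambda$ satisfies
\[
|\langle\dot\Delta u,u\rangle|\leq16\lambda^2\sup|\varphi|\,\|u\|^2.
\]

Identify the $L^2$ spaces by pointwise endomorphisms that are analytic in $\tau$. Then $\Delta^{p,q}$ becomes an analytic self-adjoint family with fixed domain and compact resolvent. For such a family, the eigenvalues and an orthonormal basis of eigenforms can be chosen analytic in $\tau$ \cite[Theorem VII.3.9]{Ka}. Along each branch, $\dot\lambda\|u\|^2=\langle\dot\Delta u,u\rangle$, so $|\dot\lambda|\leq16\lambda^2\sup|\varphi|$. Thus a branch is either identically zero or everywhere positive. In the second case, $1/\lambda$ is Lipschitz with constant $16\sup|\varphi|$. The $k$-th largest of these functions has the same Lipschitz constant.
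\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The quantities in Corollary \ref{cor1}$(i)$ are uniformly bounded, so their squares also differ by at most $C\e$. Now apply Theorem \ref{lip} to $\omega_\e$ and $\omega'_\e$.
\end{proof}

\section{Singular centers: proof of Theorem \ref{gap}}\label{sing}

Theorem \ref{lip} allows us to change the metrics by bounded potentials. We use this freedom to concentrate $f^*\omega$ near general hypersurfaces, so that the singularities of $f$ no longer appear in the metric.

\subsection{Reduction to a model family}

Let $(Y,\eta)$ be a projective manifold with a K\"ahler metric, and let
\[
f=(f_1,\dots,f_m):Y\longrightarrow(\PP^1)^m
\]
be holomorphic. Write $B(a,t)$ for the open disc in $\C$ with center $a$ and radius $t$, and put $B_t=B(0,t)$. By Sard's theorem and compactness, we can choose affine coordinates on the factors with the following property: for every $S\subseteq\{1,\dots,m\}$, the map $(f_i)_{i\in S}$ is a submersion wherever $|f_i|\leq5$ for all $i\in S$. Fix a smooth form $\beta=\beta_0\,\I\,dz\wedge d\bar z\geq0$ of total mass one, supported in $B(1,\frac14)$. Put
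\[
\Omega_s=\eta+s\sum_{i=1}^mf_i^*\beta,\qquad s\geq1.
\]
In this section, constants are also independent of $s$.

\begin{prop}\label{model}
Every smooth $d$-exact form $v$ on $Y$ has an $L^2$ primitive $u$ such that $\|u\|_{\Omega_s}\leq Cs^{1/2}\|v\|_{\Omega_s}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{gap}]
By Subsection \ref{ev}, we may replace $\omega$ and $\eta$ by any other fixed metrics. So we may assume that $X=\PP^m$, that $\omega$ is the Fubini--Study form in $c_1(\mathcal O(1))$, and that $\eta$ is a K\"ahler form in an ample class. Write $\omega_\e=f^*\omega+\e^2\eta$.

Let $\varpi:(\PP^1)^m\to\PP^m$ be the quotient by the symmetric group, followed by a general automorphism of $\PP^m$. By Kleiman's transversality theorem \cite{Kl}, the fiber product $Y'=Y\times_{\PP^m}(\PP^1)^m$ is smooth. Let $g:Y'\to Y$ and $f':Y'\to(\PP^1)^m$ be the projections. The map $g$ is finite of degree $m!$. Hence the class of $g^*\eta$ is ample, and it contains a K\"ahler form $\eta'=g^*\eta+\I\partial\db\varphi_1$.

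Build $\Omega_s$ from $(Y',\eta',f')$, with $s=\e^{-2}$. Proposition \ref{model} says that $\gamma(\e^2\Omega_s)\geq c$. On $(\PP^1)^m$ we have $\varpi^*\omega=\sum\mathrm{pr}_i^*\beta+\I\partial\db\varphi_0$ for a smooth function $\varphi_0$. For $0<\tau\leq\frac12$, the form
\[
\omega_{\e,\tau}=g^*f^*\omega+\e^2\big((1-\tau)g^*\eta+\tau\eta'\big)
=\e^2\Omega_s+\I\partial\db\big(f'^*\varphi_0-\e^2(1-\tau)\varphi_1\big)
\]
is K\"ahler, and its potential is uniformly bounded. By Theorem \ref{lip}, $\gamma(\omega_{\e,\tau})\geq c$, uniformly in $\e$ and $\tau$. So \eqref{bil} gives, for smooth forms $a,b$ on $Y$,
\[
m!\,\Big|\int_Yda\wedge b\Big|\leq C\,\|g^*da\|_{\omega_{\e,\tau}}\|g^*db\|_{\omega_{\e,\tau}}.
\]
Fix $\e$ and let $\tau\to0$. Since $\omega_{\e,\tau}\geq\frac12g^*\omega_\e$, dominated convergence applies. The right side tends to $C\,m!\,\|da\|_{\omega_\e}\|db\|_{\omega_\e}$. Thus \eqref{bil} holds on $(Y,\omega_\e)$ with a uniform constant.
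\end{proof}

\begin{proof}[Proof of Corollary \ref{cy}]
The Ricci-flat metric $f^*\omega+\e^2\eta+\I\partial\db\varphi_\e$ has volume form proportional to a fixed smooth one. For this Monge--Amp\`ere equation, with $f^*\omega$ closed and semipositive, the normalized solutions $\varphi_\e$ are bounded uniformly in $0<\e\leq1$. This estimate goes back to Eyssidieux--Guedj--Zeriahi and Demailly--Pali; see \cite{GPT}. Now apply Theorems \ref{lip} and \ref{gap}.
\end{proof}

\subsection{Proof of Proposition \ref{model}}

We first solve $du=v$ for a fixed metric with scalar weights, and then transfer the solution to $\Omega_s$. Define functions on $\PP^1$ by
\[
\kappa_1=\mathbf 1_{\bar B(1,1/4)}-\mathbf 1_{B(-1,1/2)},\qquad
\kappa_2=\mathbf 1_{B(1,1/2)}-\mathbf 1_{\bar B(-1,1/4)}.
\]
Then $\kappa_1\leq\kappa_2$ and $\kappa_1(-z)=-\kappa_2(z)$. For $-m\leq j\leq m$, the set
\[
M_j=\Big\{\sum_i\kappa_2(f_i)\leq j\Big\}\quad\text{is compact and lies in the open set}\quad M_j'=\Big\{\sum_i\kappa_1(f_i)\leq j\Big\}.
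\]
Put $M_{-m-1}=\emptyset$. The global input is the next lemma, which is proved in Appendix \ref{appx}.

\begin{lem}\label{ext}
The maps $H^*(M_j;\C)\to H^*(M_{j-1};\C)$ and $H^*(Y;\C)\to H^*(M_{j-1};\C)$ have the same image.
\end{lem}

For $0\leq l\leq m$ and $e\in\{1,2\}$, let $\|\cdot\|_{l,e}$ be the $L^2$ norm defined by
\[
\text{the metric }\ \eta+s\sum_{i>l}f_i^*\beta\qquad\text{and the weight }\ \prod_{i\leq l}s^{-\kappa_e(f_i)}.
\]
Thus $\|\cdot\|_{0,e}=\|\cdot\|_{\Omega_s}$ and $\|\cdot\|_{l,2}\leq\|\cdot\|_{l,1}$. An $L^2$ form is called exact if it has an $L^2$ primitive.

\smallskip
\noindent\textbf{Step 1.} \emph{An exact form $v$ has a primitive $u$ with $\|u\|_{m,2}\leq Cs^{1/2}\|v\|_{m,1}$.}

In this step, $L^2$ refers to the fixed metric $\eta$. Choose an increasing family of open sets $O_j$ with smooth boundary, such that $M_j\subseteq O_j\subseteq\bar O_j\subseteq M'_j$. Then $O_m=Y$.

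Let $c$ be a closed $L^2$ form on $O_j$. By Lemma \ref{ext}, there is a smooth closed form $c'$ on $Y$ such that $c-c'$ is exact near $M_{j-1}$. Cutting off a primitive of $c-c'$, we get a closed $L^2$ form $\hat c$ on $Y$ with $\hat c=c$ on $M_{j-1}$. The pairs $(c,\hat c)$ with this property form a Hilbert space. By the open mapping theorem, we can choose $\hat c$ with $\|\hat c\|_{L^2(Y)}\leq C\|c\|_{L^2(O_j)}$.

Suppose now that $\|v\|_{m,1}=1$. Then $\|v\|_{L^2(O_j)}\leq s^{j/2}$. Since $d$ has closed range on $O_j$, the form $v$ has a primitive $u_j$ there, of norm at most $Cs^{j/2}$. For $j<m$, extend the closed form $c_j=u_{j+1}-u_j$ on $O_j$ as above. We obtain $\hat c_j$ with $\|\hat c_j\|\leq Cs^{(j+1)/2}$. Put
\[
u=u_m-\sum_{j=-m}^{m-1}\hat c_j.
\]
Then $du=v$. On $M_l$ with $l<m$, the sum telescopes to $u=u_{l+1}-\sum_{j\leq l}\hat c_j$. Hence $\|u\|_{L^2(M_l)}\leq Cs^{(l+1)/2}$, and this also holds for $l=m$. So
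\[
\|u\|_{m,2}^2\leq\sum_ls^{-l}\|u\|^2_{L^2(M_l)}\leq Cs.
\]

\smallskip
\noindent\textbf{Step 2.} \emph{Operators on a disc.}

On $B_4$, let $\|\cdot\|_\beta$ be the $L^2$ norm of the metric $(1+s\beta_0)|dz|^2$. In degrees $0,1,2$ it is the Euclidean norm with weights $1+s\beta_0$, $1$ and $(1+s\beta_0)^{-1}$. Let $\|\cdot\|_\kappa$ be the Euclidean norm with weight $s^{-\kappa}$.

Call an operator \emph{admissible} if it has the form $T=1-dH-Hd$, where
\begin{itemize}
\item $H$ has degree $-1$, and $H$ and $T$ are bounded on $L^2$ and independent of $s$;
\item $Hu$ depends only on $u|_{B_3}$ and is supported in $\bar B_3$.
\end{itemize}
Admissible operators are closed under composition. They are also closed under graded transposition for the pairing $\int u\wedge u'$. The weights above show that every such $H$ satisfies
\begin{equation}\label{H}
\|Hu\|_\beta\leq Cs^{1/2}\|u\|_\beta.
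\end{equation}
We claim that there are admissible operators $T,T'$ with
\begin{equation}\label{TT}
\|Tu\|_{\kappa_1}\leq C\|u\|_\beta,\qquad\|T'u\|_\beta\leq C\|u\|_{\kappa_2}.
\end{equation}

On $B(-1,1)$, average the Poincar\'e homotopy over base points against a smooth bump form $\beta'$ of mass one. This gives an $L^2$-bounded operator $K$ \cite{IL}. It satisfies $(dK+Kd)u=u$ in positive degree, and $Kdu=u-\int u\beta'$ for functions. Choose a smooth $1$-form $\xi$ with compact support in $B_3$ and $d\xi=\beta-\beta'$. Put $\ell(u)=\int u\wedge\xi$ for $1$-forms, and $\ell=0$ in the other degrees. Let $\psi$ be a cutoff supported in $B(-1,1)$ and equal to $1$ on $B(-1,\frac12)$. For $H=\psi(K+\ell)$ one finds
\[
Tu=\begin{cases}
(1-\psi)u+\psi\int u\beta,&\deg u=0,\\
(1-\psi)u-d\psi\wedge(Ku+\ell(u)),&\deg u>0.
\end{cases}
\]
Outside $B(-1,\frac12)$ we have $s^{-\kappa_1}\leq C(1+s\beta_0)^{-1}$, which controls $(1-\psi)u$. Next, $s|\int u\beta|^2\leq C\|u\|_\beta^2$ for functions. Finally, $\kappa_1=0$ where $d\psi\neq0$, and $Ku$ depends only on $u|_{B(-1,1)}$, where $\beta_0=0$. This proves the first bound in \eqref{TT}.

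Let $\Psi$ be a diffeomorphism that equals $z\mapsto-z$ on $B_2$ and is isotopic to the identity with compact support in $B_3$. By Cartan's formula, $\Psi^*$ is admissible. The operator $\Psi^*T$ is uniformly bounded from $\|\cdot\|_\beta$ to $\|\cdot\|_{-\kappa_2}$. For the pairing $\int u\wedge u'$, the norm $\|\cdot\|_\beta$ is self-dual, and $\|\cdot\|_{-\kappa_2}$ is dual to $\|\cdot\|_{\kappa_2}$. So the transpose $T'$ of $\Psi^*T$ satisfies the second bound. From now on, $H$ denotes a homotopy as above with $T'T=1-dH-Hd$.

\smallskip
\noindent\textbf{Step 3.} \emph{Transfer to $Y$.}

Fix $l$. Lift the coordinate vector fields of $B_5$ through $f_l$, in such a way that the lifts annihilate $f_j$ wherever $|f_j|\leq4$, for each $j\neq l$. This is possible locally by the choice of coordinates, and globally by a partition of unity. Radial transport gives a trivialization
\begin{equation}\label{triv}
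f_l^{-1}(\bar B_4)\cong\bar B_4\times Y_l,\qquad Y_l=f_l^{-1}(0).
\end{equation}
On each disc $\bar B_4\times\{y\}$, every $f_j$ with $j\neq l$ is either constant or stays outside $B_4$. So $f_j^*\beta$ and $\kappa_e(f_j)$ are pulled back from $Y_l$.

On this tube, $\|\cdot\|_{l-1,e}$ and $\|\cdot\|_{l,e}$ are therefore uniformly equivalent to Hilbert tensor products. The first factors are $\|\cdot\|_\beta$ and $\|\cdot\|_{\kappa_e}$, and the second factor is the same norm on $Y_l$ in both cases. Let $T_l,T'_l,H_l$ act by $T,T',H$ on the first factor, and by $1,1,0$ outside the tube. Then $T_l$ and $T_l'$ commute with $d$, and $T'_lT_l=1-dH_l-H_ld$. By density, these identities hold for all $L^2$ forms with $L^2$ differential. The bounds \eqref{TT} and \eqref{H} become
\[
\|T_lu\|_{l,1}\leq C\|u\|_{l-1,1},\qquad\|T'_lu\|_{l-1,2}\leq C\|u\|_{l,2},\qquad\|H_lu\|_{l-1,2}\leq Cs^{1/2}\|u\|_{l-1,2}.
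\]

Given an exact form $v^{(0)}=v$, set $v^{(l)}=T_lv^{(l-1)}$. These forms are exact, and $\|v^{(l)}\|_{l,1}\leq C\|v\|_{\Omega_s}$. Let $u^{(m)}$ be the primitive of $v^{(m)}$ from Step 1, and define
\[
u^{(l-1)}=T'_lu^{(l)}+H_lv^{(l-1)},\qquad l=m,\dots,1.
\]
By descending induction, $du^{(l)}=v^{(l)}$ and $\|u^{(l)}\|_{l,2}\leq Cs^{1/2}\|v\|_{\Omega_s}$. The form $u^{(0)}$ is the required primitive. \qed

\section{Examples}\label{exs}

\begin{ex}
If $p\in\{0,n\}$ or $q\in\{0,n\}$, the center contributes nothing to \eqref{spec}, and the limit is the spectrum of $X$. On $(1,1)$-forms, the limit is the union of the spectrum of $\Delta_X^{1,1}$ and the spectrum of $Z$ on functions. So for any center, each eigenvalue of the scalar Laplacian of $Z$ is a limit of eigenvalues of $\tilde X$. For connected $Z$, the eigenvalue zero accounts for $h^{1,1}(\tilde X)=h^{1,1}(X)+1$.
\end{ex}

\begin{ex}
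Theorem \ref{gap} fails for general fibrations of compact complex manifolds. Let $f:Y=(\C^2\setminus0)/2^{\mathbb Z}\to\PP^1$ be the Hopf fibration. Put $\xi=\partial\log|z|^2$, so that $-\I\,\db\xi=f^*\omega$ for the Fubini--Study form $\omega$. For the metric $f^*\omega+\e^2\I\,\xi\wedge\bar\xi$ we have $\|\db\xi\|=\e\|\xi\|$. Since $H^{1,0}_{\db}(Y)=0$, the gap is at most $\e^2$. This map is not a modification, so it does not answer Question \ref{quest}.
\end{ex}

\appendix

\section{Proof of Lemma \ref{ext}}\label{appx}

We use three facts on algebraically constructible complexes; see \cite{BBD}.
\begin{enumerate}[(a)]
\item \emph{Decomposition theorem.} The complex $Rf_*\C_Y$ is a finite direct sum of shifted perverse sheaves.
\item \emph{Artin vanishing.} If $g$ is affine and $P$ is perverse, then $Rg_*P$ lies in perverse degrees $\leq0$, and $Rg_!P$ lies in perverse degrees $\geq0$.
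\item \emph{General slices.} Let $P$ be perverse on $\PP^1\times V$. For all but finitely many $a\in\PP^1$, the complex $P$ is locally a product along $\{a\}\times V$, and $P|_{\{a\}\times V}[-1]$ is perverse.
\end{enumerate}

Put $\mathbb X=(\PP^1)^m$ and $\mathbb X_j=\{\sum\kappa_2(z_i)\leq j\}$. Then $H^*(M_j;\C)=H^*(\mathbb X_j;Rf_*\C)$. By (a), it is enough to prove the assertion of the lemma for each perverse sheaf $P$ in the decomposition. We will show that
\begin{equation}\label{conc}
H^k(\mathbb X_j,\mathbb X_{j-1};P)=0\qquad\text{for }k\neq j.
\end{equation}
This suffices. For $k\geq j$ it gives $H^k(\mathbb X_{j-1};P)=0$. For $k<j$ it gives $H^{k+1}(\mathbb X,\mathbb X_j;P)=0$, so that $H^k(\mathbb X;P)\to H^k(\mathbb X_j;P)$ is onto.

Let $Q_e=\{\kappa_2=e\}\subset\PP^1$ for $e=-1,0,1$. The closure of $Q_e$ meets $Q_{e'}$ only if $e'\leq e$. So $\mathbb X_j\setminus\mathbb X_{j-1}$ is the topological disjoint union of the products $\prod Q_{e_i}$ with $\sum e_i=j$. We must therefore show that
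\begin{equation}\label{box}
H^*\big(\mathbb X;P\otimes(\C_{Q_{e_1}}\boxtimes\dots\boxtimes\C_{Q_{e_m}})\big)
\end{equation}
is concentrated in degree $\sum e_i$. Here $\C_Q$ is the constant sheaf on $Q$, extended by zero.

We first shrink the discs to points. Choose $a\in Q_{-1}$ and $b\in Q_1$, and let $\jmath:\PP^1\setminus b\to\PP^1$ be the inclusion. Define $G_{-1}=\C_a$ and $G_1=\C_b[-2]$, and put $G_0=R\jmath_*\C_{\PP^1\setminus\{a,b\}}$. There are natural maps
\[
\C_{Q_{-1}}\to G_{-1},\qquad G_1\to\C_{Q_1},\qquad\C_{Q_0}\to\C_{\PP^1\setminus(\{a\}\cup Q_1)}\leftarrow G_0.
\]
The cone $G$ of each map has compact support in $B_2$ and zero hypercohomology.

Replacing the $l$-th factor of \eqref{box} along one of these maps does not change the cohomology. Since the maps are natural in $P$, we may check this with $Rf_*\C$ in place of $P$. We then need the vanishing of $H^*(Y;f_l^{-1}G\otimes G')$, where $G'$ is the pullback of the other factors. These factors are constant outside $B_2$, so $G'$ is constant along the discs of \eqref{triv}. By proper base change, the direct image of $f_l^{-1}G\otimes G'$ on $Y_l$ is zero, as required. Hence we may replace every $\C_{Q_{e_i}}$ by $G_{e_i}$, with any choice of points $a_i,b_i$.

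Now let $P$ be any perverse sheaf on $\PP^1\times V$, and let $g$ be the projection to $V$. Put $P_e=Rg_*(P\otimes G_e)$. We claim that, for general $a$ and $b$, the complex $P_e$ lies in perverse degree $e$. For $e=\pm1$ this is (c). For $e=0$ use the distinguished triangles
\[
\C_a[-1]\to G_0\to R\jmath_*\C,\qquad\C_{\PP^1\setminus a}\to G_0\to\C_b[-1].
\]
After tensoring with $P$ and applying $Rg_*$, the terms supported at $a$ and $b$ become perverse, by (c). Also by (c), $P\otimes R\jmath_*\C$ is the direct image of the restriction of $P$ to $(\PP^1\setminus b)\times V$. The projection $\mathbb A^1\times V\to V$ is affine. So by (b), the first triangle places $P_0$ in perverse degrees $\leq0$, and the second places it in perverse degrees $\geq0$. This proves the claim.

Apply the claim to the $m$ factors in turn, choosing $a_i,b_i$ general at each step. At the end the base is a point, and \eqref{box} lies in degree $\sum e_i$. This proves \eqref{conc} and the lemma. \qed

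\end{document}
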